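\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remarks}

\newenvironment{num}{\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}\begin{enumerate}}{\end{enumerate}}
\newenvironment{conds}{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}{\end{enumerate}}

\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Int}{\mathbb Z}
\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\cx}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
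\DeclareMathOperator{\diag}{diag}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\t{\tau}
\def\la{\lambda}
\def\om{\omega}

\begin{document}

\title[Parabolic subgroup orbits]{Parabolic subgroup orbits on roots of unitary reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer and Lehrer extended Oshima's lemma, on the orbits of a parabolic subgroup on roots, from Weyl groups to finite Coxeter groups. We extend their theorem to all finite unitary reflection groups: we determine exactly when its conclusion holds, and count the orbits in every case where it does not.
\end{abstract}

\maketitle

\section*{Introduction}
Suppose that two roots of a finite Weyl group are conjugate, and that they have the same non-zero projection to the fixed space of a parabolic subgroup. Oshima's lemma \cite[Lemma 4.3]{Osh} asserts that they are then conjugate under the parabolic subgroup; see also \cite{ABS} and \cite{Kos}, which treat the corresponding modules for Levi factors. Dyer and Lehrer \cite{DL} proved the same assertion for all finite Coxeter groups. They observed in \cite[Remarks 1.5(4)]{DL} that no extension to unitary reflection groups was known, and we are not aware of one having been given since.

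Here we provide such an extension. For every finite unitary reflection group, every parabolic subgroup and every root with non-zero projection, we find the number of orbits of the parabolic subgroup on the conjugates of the root having that projection. The Dyer--Lehrer theorem holds unchanged for all primitive groups of rank at least three except $G_{27}$ and $G_{31}$, and no primitive group ever gives more than two orbits. For the imprimitive groups the answer is arithmetic: for instance, if $n\geq 3$, the theorem holds for $G(m,1,n)$ precisely when $6\nmid m$. The proof uses the Shephard--Todd classification and the known lists of parabolic subgroups, and is otherwise carried out by hand. It includes a short independent proof of the real case.

Section \ref{s1} recalls the result of \cite{DL} and states the extension (Theorem \ref{thm:main}). Section \ref{s2} collects the facts we quote. In Section \ref{s3} we prove an averaging lemma and settle the imprimitive groups. The lemma is applied in Section \ref{s4} to the real groups and to seven of the nine non-real primitive groups of rank at least three. The other two are treated in coordinates in Section \ref{s5}. Section \ref{s6} deals with the primitive groups of rank two, by combining the geometry of the regular polyhedra with an integrality argument.

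\section{Orbits of parabolic subgroups on roots}\label{s1}

\subsection{The real case}
Our starting point is the following form of Oshima's lemma, which is \cite[Proposition 1.4(c)]{DL}.

\begin{prop}[Dyer--Lehrer]\label{prop:DL}
Let $W$ be a finite Coxeter group with root system $\Phi$, and let $W'$ be a parabolic subgroup with root system $\Phi'\subseteq\Phi$. If $\a\in\Phi\setminus\Phi'$, then $W\a\cap(\a+\real\Phi')=W'\a$.
\end{prop}

\subsection{Slices}\label{slices}
Let $G$ be a finite unitary reflection group on $V$ (terminology is recalled in Section \ref{s2}). By a \emph{root} of $G$ we mean any non-zero vector orthogonal to the fixed hyperplane of a reflection in $G$. Let $P$ be a parabolic subgroup, let $X$ be its full space of fixed points, and let $U:=X^{\perp}$, which is the span of the roots of $P$. Write $\pr\colon V\to X$ for the orthogonal projection.

For a root $\a\notin U$, we call $S(P,\a):=G\a\cap(\a+U)$ the \emph{slice} through $\a$. It is $P$-stable, and we put
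\[
N(P,\a):=\text{the number of $P$-orbits on }S(P,\a),\qquad t(P,\a):=\frac{\norm{\pr\a}^2}{\norm{\a}^2}.
\]
These numbers, often written $N$ and $t$, depend only on $P$ and the line $\cx\a$. We say that $G$ has the \emph{Oshima property} if $N(P,\a)=1$ for all $P$ and all roots $\a\notin U$. Proposition \ref{prop:DL} says that complexified real reflection groups have this property.

\subsection{}\label{blocks}
Let $\mu_m$ be the group of $m$th roots of unity. For $p\mid m$, the group $G(m,p,n)$ consists of the $n\times n$ monomial matrices whose non-zero entries lie in $\mu_m$ and have product in $\mu_{m/p}$. Suppose that $m\geq2$. The reflecting hyperplanes are $v_a=\xi v_b$ with $\xi\in\mu_m$, together with $v_a=0$ if $p<m$. So after conjugating $P$ by a diagonal element of $G(m,1,n)$, we may and always do assume that there is a partition $\{1,\ldots,n\}=B_0\sqcup B_1\sqcup\dots\sqcup B_r$, in which only $B_0$ may be empty, such that $X$ consists of the vectors which vanish on $B_0$ and are constant on each other block. Then
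\[
P=G(m,p,|B_0|)\times\Sym(B_1)\times\dots\times\Sym(B_r),
\]
and $U$ is the common kernel of the \emph{block sums} $\s_j(v):=\sum_{a\in B_j}v_a$ for $1\leq j\leq r$. All partitions occur, except that $|B_0|\neq1$ when $p=m$.

The calculation of $N$ reduces at once to irreducible groups (see \ref{reductions}), for which the answer is as follows.

\begin{thm}\label{thm:main}
Let $G$ be an irreducible finite unitary reflection group, $P$ a parabolic subgroup, and $\a\notin U$ a root of $G$. In the four situations below, $N=N(P,\a)$ has the value stated. In all others, $G\a\cap(\a+U)=P\a$.
\begin{num}
\item Let $G=G(m,p,n)$ with $m\geq2$ and $n\geq3$. Suppose that $\a$ has two non-zero coordinates, scaled to have modulus $1$, that exactly one block sum $\s_j(\a)$ is non-zero, and that $|\s_j(\a)|=1$. Then $N=\epsilon+\delta$, where
\[
\epsilon=\begin{cases}0&\text{if }|B_0|=0,\\ p&\text{if }|B_0|=1,\\ 1&\text{if }|B_0|\geq2,\end{cases}
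\qquad
\delta=\begin{cases}1&\text{if $6\mid m$ and }|B_j|\geq2,\\ 0&\text{otherwise.}\end{cases}
\]
\item If $G=G_{27}$, $P$ is of type $B_2$ and $t=1/4$, then $N=2$.
\item If $G=G_{31}$, $P$ is not of type $G(4,2,2)$ or $G(4,2,3)$, and the product of the reflection with root $\a$ and some reflection in $P$ has order $4$, then $N=2$.
\item Suppose that $G$ is primitive of rank two, and that $U$ and $\cx\a$ belong to a single $G$-orbit of $\nu$ lines. If $(G,\nu,t)$ occurs in the following table, then $N=2$.
\end{num}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|l|}\hline
G&\nu&t\\ \hline
G_7,\ G_{13},\ G_{15}&6&1/2\\
G_9,\ G_{11},\ G_{12},\ G_{13},\ G_{14},\ G_{15}&12&1/4\\
G_{18},\ G_{19},\ G_{20},\ G_{21}&20&1/3\\
G_{17},\ G_{19},\ G_{21},\ G_{22}&30&1/4,\ 1/2,\ (3\pm\sqrt5)/8\\ \hline
\end{array}
\]
\end{thm}

\begin{cor}\label{cor:main}
A finite unitary reflection group has the Oshima property if and only if none of its irreducible factors is one of the following:
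\begin{conds}
\item $G(m,p,n)$ with $n\geq3$ and $1<p<m$;
\item $G(m,p,n)$ with $n\geq3$, $6\mid m$ and $(p,n)\neq(m,3)$;
\item $G_7$, $G_9$, $G_{11},\ldots,G_{15}$, $G_{17},\ldots,G_{22}$, $G_{27}$, $G_{31}$.
\end{conds}
\end{cor}

\begin{remark}
(1) No real group occurs in Corollary \ref{cor:main}, which therefore contains Proposition \ref{prop:DL}. That proposition is not used in our proof.

(2) Here are small examples of the two kinds of failure in \ref{thm:main}(a). Take $B_0=\{3\}$ and $B_1=\{1,2\}$. In $G(4,2,3)$, the roots $(1,0,1)$ and $(1,0,i)$ lie in one slice but in different $P$-orbits. The same is true of $(1,0,1)$ and $(e^{\pi i/3},e^{-\pi i/3},0)$ in $G(6,1,3)$.

(3) Many results on Coxeter groups extend to the well-generated groups, that is, the groups of rank $n$ generated by $n$ reflections. That condition is neither necessary nor sufficient for the Oshima property, as $G(4,2,2)$ and $G(6,1,3)$ respectively show.

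(4) Dyer and Lehrer also mention an analogue of Proposition \ref{prop:DL} for dominant vectors \cite[Remarks 1.5(3)]{DL}. We do not consider generalisations of that statement.
\end{remark}

\section{Preliminaries}\label{s2}
A general reference for this section is \cite{LT}. Throughout, $\om:=e^{2\pi i/3}$ and $\t:=(1+\sqrt5)/2$.

\subsection{Reflections and roots}\label{roots}
Let $V$ be a finite dimensional complex vector space with a positive definite Hermitian form $\pair{-,-}$, linear in the first variable. The reflection with root $\g$ and eigenvalue $\xi$, where $\xi\neq1$ is a root of unity, is the map
\[
v\mapsto v-(1-\xi)\frac{\pair{v,\g}}{\pair{\g,\g}}\,\g.
\]
It is denoted by $s_\g$ if $\xi=-1$. Let $G$ be a finite group generated by reflections. If $\g$ is a root of $G$, we call $\cx\g$ a \emph{root line}, and the \emph{order} of $\g$ is the order of the pointwise stabiliser of $\g^{\perp}$ in $G$.

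If $\g,\g'$ are linearly independent and $\norm{\g}^2=\norm{\g'}^2=2$, then $s_\g s_{\g'}$ acts on their span with determinant $1$ and trace $|\pair{\g,\g'}|^2-2$. So it has order $2$, $3$, $4$ or $5$ exactly when $|\pair{\g,\g'}|^2$ is $0$, $1$, $2$ or $\t^{\pm2}$ respectively.

\subsection{Parabolic subgroups}
A \emph{parabolic subgroup} $P$ is the pointwise stabiliser in $G$ of a subspace of $V$. By Steinberg's theorem \cite[Theorem 9.44]{LT}, it is generated by reflections. In the notation of \ref{slices}, a reflection of $G$ lies in $P$ if and only if its roots lie in $U$. The \emph{rank} of $P$ is $\dim U$. Two linearly independent roots $\a,\b$ are roots of a parabolic subgroup of rank two, namely the pointwise stabiliser of $\a^\perp\cap\b^\perp$.

\subsection{The classification}\label{class}
Up to unitary conjugacy, an irreducible $G$ is cyclic, symmetric, a group $G(m,p,n)$ with $m,n\geq2$, or one of the primitive groups $G_4,\ldots,G_{37}$ \cite{ST}. The groups $G_4,\ldots,G_{22}$ have rank two; the facts needed about them are recalled in Section \ref{s6}. Six of the others are the real groups of types $H_3$, $H_4$, $F_4$, $E_6$, $E_7$, $E_8$.

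For the remaining nine, we list the field $K=K_G$ generated by the traces of the elements of $G$, and the conjugacy classes of parabolic subgroups of rank two (see \cite{LT}, and \cite{Tay} or \cite[Appendix C]{OT}).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|}\hline
G&K&\text{parabolic subgroups of rank two}\\ \hline
G_{24}&\rat(\sqrt{-7})&A_2,\ B_2\\
G_{25},\ G_{32}&\rat(\om)&\mu_3\times\mu_3,\ G_4\\
G_{26}&\rat(\om)&\mu_2\times\mu_3,\ G_4,\ G(3,1,2)\\
G_{27}&\rat(\om,\sqrt5)&A_2\text{ (two classes)},\ B_2,\ I_2(5)\\
G_{29}&\rat(i)&A_1\times A_1,\ A_2,\ B_2\\
G_{31}&\rat(i)&A_1\times A_1,\ A_2,\ G(4,2,2)\\
G_{33},\ G_{34}&\rat(\om)&A_1\times A_1,\ A_2\\ \hline
\end{array}
\]
By the same sources, $G_{31}$ has one class of parabolic subgroups of rank one, and three of rank three, of types $A_1\times A_2$, $A_3$ and $G(4,2,3)$.

\subsection{Integrality}
Let $\OO_K$ be the ring of integers of $K$. Since $K$ is abelian over $\rat$, all conjugates of an element of modulus $1$ have modulus $1$. By Kronecker's theorem, an element of $\OO_K$ of modulus $1$ is therefore a root of unity.

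\begin{lemma}\label{lem:int}
If $r\in G$ is a reflection with root $\a$ and eigenvalue $\xi$, then $(1-\xi)\pair{g\a,\a}/\pair{\a,\a}\in\OO_K$ for all $g\in G$.
\end{lemma}
\begin{proof}
This number is the trace of the rank one operator $g(1-r)$, so it equals $\tr(g)-\tr(gr)$.
\end{proof}

\section{Reductions, and proof of \ref{thm:main} for the imprimitive groups}\label{s3}
From now on, $G$, $P$, $X$, $U$ and $\a\notin U$ are as in \ref{slices}.

\subsection{Reductions}\label{reductions}
By Steinberg's theorem, $P$ is the product of its intersections with the irreducible factors of $G$. The slice and its $P$-orbits are thus unchanged on passing to the factor of which $\a$ is a root. If $P$ is trivial then $N=1$, and this covers the groups of rank one. We may rescale $\a$, replace it by another member of its slice, or transport $(P,\a)$ by a unitary or antiunitary map normalising $G$, without changing $N$ or $t$.

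The first three parts of the next lemma are criteria for conjugacy under $P$. The last two allow us to move a root into a position where a criterion applies.

\begin{lemma}\label{lem:key}
Let $\b\in S(P,\a)$.
\begin{num}
\item If $\b\in\cx\a$, then $\b=\a$.
\item If $\b=r\a$ for a reflection $r\in G$, then $\b\in P\a$.
\item Suppose that all parabolic subgroups of $G$ of rank two are complexified real groups. If $\b-\a$ is a root of $G$, then $\b\in P\a$.
\item The mean of $\pair{w\b,\a}$ over $w\in P$ is $\norm{\pr\a}^2$. In particular, $\re\pair{w\b,\a}>0$ for some $w\in P$.
\item Let $\ell\colon\cx\to\real$ be $\real$-linear, with $\ell(1)>0$ and $\ell(\pair{\b,\a})=0$. Then $\ell(\pair{r\b,\a})>0$ for some reflection $r\in P$.
\end{num}
\end{lemma}
\begin{proof}
Part (a) holds because $\pr\b=\pr\a\neq0$. In (b), either $\b=\a$, or the vector $\b-\a\in U$ is a root of $r$, in which case $r\in P$.

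In (c), $\a$ and $\b$ are linearly independent by (a). Their span has a real form $E$, on which $\pair{-,-}$ is real, containing a non-zero vector of every root line in the span. Rescale so that $\a\in E$. Write $\b=b\b_0$ and $\b-\a=c\g_0$ with $\b_0,\g_0\in E$. These two vectors form a basis of $E$ and $\a=b\b_0-c\g_0$, so $b$ is real and $\b\in E$. As $\norm\a=\norm\b$, the reflection $s_{\g_0}\in G$ interchanges $\a$ and $\b$. Now apply (b).

For (d), the mean of the vectors $w\b$ is $\pr\b=\pr\a$.

For (e), consider an irreducible factor of $P$, and let $U'$ be the span of its roots. The sum of $1-r$ over the reflections $r$ of this factor vanishes on the orthogonal complement of $U'$, and is scalar on $U'$ by Schur's lemma. The scalar is real and positive, as one sees by taking the trace and pairing $r$ with $r^{-1}$. Hence $1-\pr=\sum_r c_r(1-r)$, where $r$ runs over the reflections in $P$ and all $c_r>0$. Apply this to $\b$, pair with $\a$, and apply $\ell$. The result is
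\[
\sum_r c_r\,\ell(\pair{r\b,\a})=\norm{\pr\a}^2\,\ell(1)>0.\qedhere
\]
\end{proof}

\subsection{Proof of \ref{thm:main} for $G(m,p,n)$}\label{imprim}
Let $m,n\geq2$ and use the notation of \ref{blocks}. Let $e_1,\ldots,e_n$ be the standard basis. If $\a=e_a$, then $a\in B_j$ for some $j\geq1$, and the slice is the single orbit $\{e_b\mid b\in B_j\}$. We may therefore assume that $\a$ belongs to
\[
\Sigma:=\{\xi e_a-\xi'e_b\mid a\neq b,\ \xi,\xi'\in\mu_m\}.
\]
This set is $G$-stable, and is a single $G$-orbit if $n\geq3$. We shall use the fact that two complex numbers of modulus $1$ with non-zero sum are determined, up to order, by their sum.

Suppose that $n=2$ and $P\neq1$. If $B_1=\{1,2\}$, this fact gives $N=1$. Otherwise we may take $B_1=\{1\}$ and $B_0=\{2\}$. The polynomial $(v_1v_2)^{m/p}$ is $G$-invariant, so on $G\a$ the coordinate $v_1$ determines $v_2$ up to $\mu_{m/p}$. Again $N=1$.

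Now let $n\geq3$. If two block sums of $\a$ are non-zero, each member of the slice has one non-zero entry in each of those blocks, equal to the block sum. Then $N=1$. So suppose that $\s:=\s_j(\a)$ is the only non-zero block sum. A member of the slice is of one of two kinds: either both of its non-zero entries are in $B_j$, or it has the entry $\s$ in $B_j$ and its other non-zero entry in $B_0$. Those of the first kind form at most one orbit, by the fact above. Those of the second kind can occur only if $|\s|=1$. Thus $N=1$ if $|\s|\neq1$.

Assume that $|\s|=1$. The entries of a vector of the first kind are $\s e^{\pm\pi i/3}$. Their ratio $\om$ must lie in $-\mu_m$, which means that $6\mid m$. It follows that $\s\in\pm\mu_m$, whichever kind $\a$ is. Consequently vectors of the first kind exist if and only if $\delta=1$. In a vector of the second kind, the entry in $B_0$ may occupy any position and take any value in $-\s\mu_m$. The group $G(m,p,|B_0|)$ has $\epsilon$ orbits on these choices. Hence $N=\epsilon+\delta$. \qed

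\section{Proof of \ref{thm:main} for the real groups and seven other groups}\label{s4}
We show here that the Weyl groups, the groups of types $H_3$ and $H_4$, and the groups $G_{24}$, $G_{25}$, $G_{26}$, $G_{29}$, $G_{32}$, $G_{33}$, $G_{34}$ have the Oshima property. The dihedral groups were covered by \ref{imprim}. Throughout, $\b\in S(P,\a)$ and $z:=\pair{\b,\a}$. We must show that $\b\in P\a$, and in doing so we may replace $\b$ by any element of $P\b$.

\subsection{Real groups}
Take $\a$ real with $\norm\a^2=2$. If $G$ is a Weyl group, then $z\in\Int$, and by Lemma \ref{lem:key}(d) we may assume that $z>0$. Either $z=2$ and $\b=\a$, or $z=1$ and $\b-\a=s_\a\b$ is a root. In the latter case Lemma \ref{lem:key}(c) applies. (This use of a positive inner product is familiar in the crystallographic setting; compare \cite{Kos}.)

In types $H_3$ and $H_4$, one has $z\in\{0,\pm1,\pm\t,\pm\t^{-1},\pm2\}$. In the usual coordinates, the roots of unit length have entries in $\rat(\sqrt5)$. Use these roots, and twice the dot product as the form. Then $\norm{\pr\a}^2$ is twice a non-zero sum of squares in $\rat(\sqrt5)$, so its trace to $\rat$ is positive. By Lemma \ref{lem:key}(d), we may assume that $z$ has positive trace, that is, $z\in\{2,1,\t,-\t^{-1}\}$. Unless $\b=\a$, the angle between them is then $k\pi/m$ with $m\in\{3,5\}$ and $k$ odd, and $s_\a,s_\b$ generate a dihedral group of order $2m$. The angle between $\a$ and $\a-\b$ is $(m-k)\pi/2m$, a multiple of $\pi/m$. So $\a-\b$ is a root, and Lemma \ref{lem:key}(c) applies. The trace plays here the part taken in \cite[\S5]{DL} by the folding of $D_6$ and $E_8$.

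\subsection{The groups $G_{25}$, $G_{26}$ and $G_{32}$}
By Lemma \ref{lem:key}(a) and (d), we may assume that $\re z>0$ and that $\a,\b$ are linearly independent.

Suppose that $\a$ has order $3$, and take $\norm\a^2=3$. By Lemma \ref{lem:int}, $z\in\sqrt{-3}\,\Int[\om]$. Since $|z|<3$ and $\re z>0$, we have $z=1-\xi$ with $\xi\in\{\om,\bar\om\}$. The reflection with root $\a$ and eigenvalue $\bar\xi$ takes $\b$ to $\g:=\b-\a$, so $\g\in G\a$ is a root of order $3$. As $\pair{\a,\g}=\bar z-3=-z$, the reflection with root $\g$ and eigenvalue $\bar\xi$ takes $\a$ to $\a+\g=\b$. By Lemma \ref{lem:key}(b), $\b\in P\a$.

Otherwise $G=G_{26}$ and $\a$ has order $2$. By \ref{class}, $\a$ and $\b$ are roots of a parabolic subgroup $G(3,1,2)$. In its standard coordinates we may take $\a=(1,-1)$ and $\b=c(1,-\xi)$, where $|c|=1$ and $\xi\in\{\om,\bar\om\}$. Then $z=-c\bar\xi$ lies in $\Int[\om]$ by Lemma \ref{lem:int}, and has positive real part. So $z\in\{1,-\bar\xi,-\xi\}$, and $\b$ is $(-\xi,\bar\xi)$, $(1,-\xi)$ or $(\bar\xi,-1)$. Each of these is the image of $\a$ under a reflection in $G(3,1,2)$, and Lemma \ref{lem:key}(b) applies again.

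\subsection{The groups $G_{24}$, $G_{29}$, $G_{33}$ and $G_{34}$}
All roots have order $2$; take them of squared length $2$. By \ref{roots} and \ref{class}, Lemma \ref{lem:key}(c) is available, and linearly independent roots satisfy
\begin{equation}\label{eq:small}
|\pair{\g,\g'}|^2\in\{0,1,2\}.
\end{equation}

Suppose that $\b\notin P\a$, and let $w\in P$. Then $w\b\notin\cx\a$, and $w\b-\a$ is not a root. In particular $\pair{w\b,\a}\neq1$, since otherwise $w\b-\a=s_\a w\b$. By Lemma \ref{lem:int}, it follows that
\[
\pair{w\b,\a}\in Z:=\{y\in\OO_K\mid |y|^2\leq2,\ y\neq1\}\qquad\text{for all }w\in P.
\]
By Lemma \ref{lem:key}(d), we may assume that $\re z>0$. The possible values of $z$ are shown below. None is real, so there is an $\real$-linear map $\ell$ with $\ell(1)=1$ and $\ell(z)=0$. The table also lists all $z'\in Z$ with $\ell(z')>0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|}\hline
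G&z&z'&|z-z'|^2\\ \hline
G_{24}&(1\pm\sqrt{-7})/2&\bar z&7\\
G_{33},\ G_{34}&(1\pm\sqrt{-3})/2&\bar z&3\\
G_{29}&1\pm i&1-z&5\\
G_{29}&1\pm i&\bar z&4\\ \hline
\end{array}
\]

By Lemma \ref{lem:key}(e), there is a root $\g\in U$ for which $\pair{s_\g\b,\a}$ is one of these numbers $z'$. Put $a:=\pair{\a,\g}$ and $b:=\pair{\b,\g}$, so that $z-z'=b\bar a$. Since $\a,\b\notin U$, \eqref{eq:small} gives $|z-z'|^2\in\{0,1,2,4\}$. Only the last row is possible, and there $|a|^2=|b|^2=2$ and $b\bar a=\pm2i$. But then
\[
|\pair{\b-\a,\g}|^2=|b-a|^2=4=\norm{\b-\a}^2\norm\g^2 .
\]
This is equality in the Cauchy--Schwarz inequality, so $\b-\a\in\cx\g$ is a root. This contradiction shows that $\b\in P\a$.

\section{Proof of \ref{thm:main} for $G_{27}$ and $G_{31}$}\label{s5}
In this section $V=\cx^n$, with the form $\pair{v,v'}=\frac12\sum_a v_a\overline{v'_a}$.

\subsection{Coordinates for $G_{27}$}
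Let $K=\rat(\om,\sqrt5)$, whose roots of unity form the group $\mu_6$. Put $\la:=\t+\om=(\sqrt5+\sqrt{-3})/2$ and $\eta:=\bar\om\t$. Then
\[
\la\bar\la=2,\qquad 1+\eta=\bar\om\la,\qquad 1-\eta=\t\la,\qquad \eta+\eta^{-1}=-\la,\qquad 1+\bar\la=\la-2\om .
\]
The elements $\la$ and $\bar\la$ are coprime, since their sum is $\sqrt5$. Also $\la/\bar\la$ is not a root of unity, since $\la/\bar\la+\bar\la/\la=1/2$. Let $\Sigma$ be the set of vectors obtained from
\[
(2,0,0),\qquad(\la,\la,0),\qquad(1,1,\bar\la),\qquad(1,\eta,\eta^{-1})
\]
by permuting the coordinates, changing their signs, and multiplying by scalars in $\mu_6$. These vectors have squared length $2$ and span $3+6+12+24=45$ lines. Coordinates of this kind are well known (compare the entry for $A_6$ in \cite{Atlas}), but we include a verification.

\begin{lemma}
The reflections $s_\g$ with $\g\in\Sigma$ generate $G_{27}$, and $\Sigma$ is a single orbit of this group.
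\end{lemma}
\begin{proof}
The identities above show that $\Sigma$ is contained in
\[
L:=\{v\in\OO_K^3\mid v_1\equiv v_2\equiv v_3\bmod\la,\ \ v_1+v_2+v_3\equiv0\bmod\bar\la\}.
\]
For $v,v'\in L$, the sum $\sum_a v_a\overline{v'_a}$ is divisible by both $\la$ and $\bar\la$, so $\pair{v,v'}\in\OO_K$. The set $\Sigma'$ of vectors of squared length $2$ in $L$ is therefore stable under its own reflections. It is finite, because all conjugates of the coordinates are bounded.

Let $G$ be the finite group generated by these reflections. It contains the signed permutations, so it is irreducible. It has an element of order $5$, by \ref{roots}, since $|\eta|=\t$. It is not $H_3$, which has only $15$ root lines. Nor is it $G(m,p,3)$ with $5\mid m$, which has an element of trace $2\zeta+\zeta^{-2}\notin K$, where $\zeta=e^{2\pi i/5}$. Hence $G=G_{27}$. This group has centre $\mu_6$ and exactly $45$ root lines, which it permutes transitively.

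It remains to see that $\Sigma'=\Sigma$. Each $v\in\Sigma$ has inner product a unit with some element of $\Sigma$: for the four vectors displayed, pair the first with the third and the second with the fourth. So if $cv\in\Sigma'$, then $c\in\OO_K$ and $|c|=1$, whence $c\in\mu_6$.
\end{proof}

\subsection{Proof of \ref{thm:main} for $G_{27}$}
If $P$ has rank one, then $N=1$ by Lemma \ref{lem:key}(c). Let $P$ have rank two, let $f$ be a linear form with kernel $U$, and take $\a\in\Sigma$. To a root line $\cx v\not\subseteq U$, with $v\in\Sigma$, attach the coset $f(v)\mu_6$. The line meets the slice if and only if its coset is $f(\a)\mu_6$, and then it does so in one point. Thus $N$ is the number of $P$-orbits of root lines with coset $f(\a)\mu_6$. There are four classes of $P$ to consider.

\emph{Type $B_2$.} Take $f=v_3$, so that $P$ is the group of signed permutations of the first two coordinates. Its orbits on the root lines outside $U$ are represented by
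\begin{gather*}
(0,0,2),\quad(\la,0,\la),\quad(1,1,\bar\la),\quad(1,\eta^{-1},\eta),\quad(1,\eta,\eta^{-1}),\\
(1,\bar\la,1),\quad(\eta,\eta^{-1},1).
\end{gather*}
Only the last two have the same coset. As $t=|f(\a)|^2/4$, we obtain $N=2$ if $t=1/4$, and $N=1$ otherwise.

\emph{Type $A_2$.} Take $f=v_1+v_2+v_3$. Apart from the three lines permuted with $\cx(\la,-\la,0)$, the orbits of $\Sym(3)$ on the root lines are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c||c|c|c|}\hline
v&f(v)&|f(v)|^2&v&f(v)&|f(v)|^2\\ \hline
(2,0,0)&2&4&(1,\eta,\eta^{-1})&1-\la&3-\sqrt5\\
(\la,\la,0)&2\la&8&(1,-\eta,-\eta^{-1})&1+\la&3+\sqrt5\\
(1,1,\pm\bar\la)&2\pm\bar\la&6\pm2\sqrt5&(1,\eta,-\eta^{-1})&\bar\la^2&4\\
(1,-1,\bar\la)&\bar\la&2&(1,-\eta,\eta^{-1})&2-\bar\la^2&6\\ \hline
\end{array}
\]
None of these values is zero, so $P=\Sym(3)$ is parabolic. The only two values of equal modulus are $2$ and $\bar\la^2$, whose ratio $\la/\bar\la$ is not in $\mu_6$. Hence $N=1$.

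The complex conjugate of $G$ is again a group $G_{27}$, so it is unitarily conjugate to $G$. Thus some antiunitary map $\kappa$ normalises $G$, and $N=1$ for $\kappa P\kappa^{-1}$ too. We claim that this subgroup represents the second class of type $A_2$. Choose $v,v'$ in one $G$-orbit of roots with $t(P,v)=2/3$ and $t(P,v')=1/6$. Since $t=|f|^2/12$ on $\Sigma$, the table shows that $f(v)/f(v')\in\la^2\mu_6$, for any such choice and any scaling of $f$. This coset is an invariant of the conjugacy class of $P$. For $\kappa P\kappa^{-1}$ it is $\bar\la^2\mu_6\neq\la^2\mu_6$, which proves the claim.

\emph{Type $I_2(5)$.} Take $f=v_1+\eta v_2$. Its kernel is spanned by the roots $(0,0,2)$ and $(-\eta,1,\eta^{-1})$, so $P$ is of type $I_2(5)$. Of the $40$ root lines outside $U$, the reflection $\diag(1,1,-1)$ fixes just the four on which $v_3=0$. An element of order $5$ in $P$ fixes none, because $X=\cx(1,\bar\eta,0)$ is not a root line. So $P$ has $(40+5\cdot4)/10=6$ orbits on these lines. The roots
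\[
(2,0,0),\quad(0,2,0),\quad(\la,0,\la),\quad(0,\la,\la),\quad(\la,\la,0),\quad(\la,-\la,0)
\]
give the cosets of $2$, $2\t$, $\la$, $\t\la$, $\la^2$, $\t\la^2$. These six cosets are distinct, so $N=1$. \qed

\subsection{Coordinates for $G_{31}$}\label{G31setup}
The following $240$ vectors form a single orbit $\Sigma$ of roots of $G=G_{31}$, meeting every root line. Here $\xi$, $\xi'$ and the $\xi_a$ run over $\mu_4$.
\begin{conds}
\item $2\xi e_a$;
\item $(1+i)(\xi e_a+\xi'e_b)$ with $a\neq b$;
\item $(\xi_1,\xi_2,\xi_3,\xi_4)$ with $\xi_1\xi_2\xi_3\xi_4=\pm i$.
\end{conds}
This is the usual model (the line system $\OO_4$ of \cite{LT}), in which the product in (iii) is $\pm1$, transformed by $\diag(1,1,1,i)$. The vectors (i) and (ii) are roots of the subgroup $G(4,2,4)$.

Let $P_{j,k}:=\Sym(j)\times G(4,2,k)$, the factors acting on the first $j$ and the last $k$ coordinates, where
\[
(j,k)\in\{(2,0),(2,1),(3,0),(3,1),(4,0),(1,2),(1,3)\}.
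\]
Call the other $4-j-k$ coordinates \emph{free}. The span $U$ of the roots of $P_{j,k}$ is the common kernel of the free coordinates and of $\s:=v_1+\dots+v_j$.

A vector of kind (iii) is not congruent modulo $U$ to zero, or to a vector of kind (i) or (ii). If there is a free coordinate, or if $j$ is odd, this follows by reducing that coordinate or $\s$ modulo $1+i$. If $j=4$, it holds because $\s\equiv1+i\bmod2$ for kind (iii), while $\s\equiv0\bmod 2$ for the other kinds. In particular, every reflection of $G$ with root in $U$ lies in $P_{j,k}$, so this subgroup is parabolic. By \ref{class}, the seven groups $P_{j,k}$ represent all classes of non-trivial proper parabolic subgroups.

\subsection{Proof of \ref{thm:main} for $G_{31}$}
Let $P=P_{j,k}$ and $\a=(v_1,\ldots,v_4)\in\Sigma$. Suppose first that $j=1$, so that $P$ is $G(4,2,2)$ or $G(4,2,3)$. The slice consists of the elements of $\Sigma$ whose first $4-k$ coordinates are prescribed and not all zero. According to these coordinates, the last $k$ are all zero, or have a single non-zero entry in $(1+i)\mu_4$, or lie in $\mu_4$ and have product prescribed up to sign. In each case $P$ is transitive on the possibilities, so $N=1$.

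Now let $j\geq2$, so that $k\leq1$. The root lines of $P$ are spanned by the $(1+i)(e_a-e_b)$ with $a<b\leq j$, and by $2e_4$ if $k=1$. By \ref{roots}, there is a reflection $s\in P$ with $s_\a s$ of order $4$ if and only if
\begin{equation}\label{eq:31}
|v_a-v_b|=2\text{ for some }a,b\leq j,\qquad\text{or}\qquad k=1\text{ and }|v_4|^2=2.
\end{equation}
We must show that $N=2$ if \eqref{eq:31} holds, and $N=1$ otherwise.

Let $\a$ be of kind (i) or (ii); by \ref{G31setup}, its slice has no vector of kind (iii). If $k=1$ and $|v_4|^2=2$, the slice determines the other non-zero entry up to $\Sym(j)$, while the last coordinate ranges over $(1+i)\mu_4$. This gives two orbits. If $|\s|=2$, there are again two orbits, represented by $\s e_1$ and $\frac{\s}{2}((1+i)e_1+(1-i)e_2)$. In both cases \eqref{eq:31} holds. Otherwise, either all non-zero entries of $\a$ are free, or one is free and the other is among the first $j$, or $\a$ has two equal non-zero entries among the first $j$. Then $\s$ and the free coordinates determine $\a$ up to $\Sym(j)$, and \eqref{eq:31} fails.

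Finally, let $\a$ be of kind (iii), so that its whole slice is of this kind. Its $P$-orbit is determined by the free coordinates and the multiset $\{v_1,\ldots,v_j\}$, because any three coordinates determine the fourth up to sign. The sum $\s$ determines what remains of this multiset after as many pairs of opposite entries as possible have been removed. At most one pair is removed, since two would make $v_1v_2v_3v_4$ real. If there is none, then $N=1$ and \eqref{eq:31} fails. If there is one, it may be taken to be $\{1,-1\}$ or $\{i,-i\}$, and both choices give elements of $\Sigma$. Then $N=2$ and \eqref{eq:31} holds. \qed

\section{Proof of \ref{thm:main} in the remaining cases ($G_4,\ldots,G_{22}$)}\label{s6}

\subsection{Poles}\label{poles}
Let $\dim V=2$. For a unit vector $v$, let $E_v$ be the orthogonal projection onto $\cx v$, and put $\hat v:=2E_v-1$. The map $\cx v\mapsto\hat v$ identifies the set of lines in $V$ with the unit sphere in the three dimensional Euclidean space of traceless Hermitian operators, with $A\cdot B:=\frac12\tr(AB)$. One has
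\begin{equation}\label{eq:sphere}
|\pair{v,v'}|^2=\tfrac12(1+\hat v\cdot\hat v').
\end{equation}

The group $G$ acts on the sphere through a rotation group $\bar G$, which is tetrahedral (T) for $G_4,\ldots,G_7$, octahedral (O) for $G_8,\ldots,G_{15}$ and icosahedral (I) for $G_{16},\ldots,G_{22}$. A \emph{$c$-pole} is a point of the sphere whose stabiliser in $\bar G$ has order $c>1$. Up to cyclic permutations, sign changes and normalisation, the poles are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}\hline
&c=2&c=3&c=4&c=5\\ \hline
\mathrm T&(1,0,0)&(1,1,1)&&\\
\mathrm O&(1,1,0)&(1,1,1)&(1,0,0)&\\
\mathrm I&(1,0,0),\ (\t,1,\t^{-1})&(1,1,1),\ (0,\t,\t^{-1})&&(0,1,\t)\\ \hline
\end{array}
\]
For each $c$ the $c$-poles form one orbit, except that the $3$-poles in case T form two tetrahedra.

We quote the following facts from \cite[Chapter 6 and Appendix D]{LT}. Every root line is a pole. A root at a $c$-pole has order $c$, except that in $G_{13}$ and $G_{15}$ the roots at the $4$-poles have order $2$. In case T, the $2$-poles are root lines just for $G_6$ and $G_7$. Each of the last four rows below lists all the groups $G$ which have roots of order $e$ at the $\nu$ poles indicated. In all five rows, each $G$ contains the reflection subgroup $H$, which has the same image $\bar G$ and contains the reflections at those poles.
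\begin{equation}\label{eq:H}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|l|c|c|c|}\hline
&c&e&\nu&G&H&|H|&K_H\\ \hline
\mathrm T&2&2&6&G_7&G_7&144&\rat(i,\om)\\
\mathrm O&4&2&6&G_{13},G_{15}&G_{13}&96&\rat(i,\sqrt2)\\
\mathrm O&2&2&12&G_9,G_{11},\ldots,G_{15}&G_{12}&48&\rat(\sqrt{-2})\\
\mathrm I&3&3&20&G_{18},\ldots,G_{21}&G_{20}&360&\rat(\om,\sqrt5)\\
\mathrm I&2&2&30&G_{17},G_{19},G_{21},G_{22}&G_{22}&240&\rat(i,\sqrt5)\\ \hline
\end{array}
\end{equation}

\subsection{Layers}\label{layers}
Let $P$ have rank one. Write $X=\cx x$, and take $\norm x=\norm\a=1$. The line $U$ corresponds to $-\hat x$. Suppose that $\hat x$ is a $c$-pole and $\hat\a$ is a $c'$-pole. Put $h:=\hat\a\cdot\hat x$, so that $h=2t-1$ by \eqref{eq:sphere}. By Lemma \ref{lem:key}(a), $\b\mapsto\hat\b$ is a $P$-equivariant injection of the slice into the \emph{layer}
\[
\Lambda:=\{b\in\bar G\hat\a\mid b\cdot\hat x=h\}.
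\]
Unless $\Lambda=\{\hat x\}$, the group $P$ acts freely on $\Lambda$. On counting the poles at each height, one finds that $\Lambda$ is a single $P$-orbit except in the following cases, in each of which it consists of two orbits.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|}\hline
&(c,c')&h\\ \hline
\mathrm T&(2,2)&0\\
\mathrm O&(2,2)&\pm1/2\\
\mathrm O&(2,3),\ (3,2)&0\\
\mathrm O&(4,2),\ (4,3),\ (4,4),\text{ when }|P|=2&\text{any }h\neq\pm1\\
\mathrm I&(2,2)&0,\ \pm1/2,\ \pm\t/2,\ \pm\t^{-1}/2\\
\mathrm I&(3,3)&\pm1/3\\
\mathrm I&(2,3),\ (3,2)&0,\ \pm1/\sqrt3\\
\mathrm I&(2,5),\ (5,2)&0\\ \hline
\end{array}
\]
So $N\leq2$, with equality if and only if $\Lambda$ is in this list and the slice maps onto $\Lambda$.

\begin{lemma}\label{lem:rank2}
\begin{num}
\item Suppose that $N=2$. Let $\xi$ be the eigenvalue of a reflection in $G$ with root $\a$. Then for all $a,b\in\Lambda$, the number
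\[
q:=|1-\xi|\,\frac{1-a\cdot b}{1+h}
\]
is an algebraic integer.
\item In cases $\mathrm O$ and $\mathrm I$, the vector $x$ is a root, the stabiliser $P'$ of $\a$ is a parabolic subgroup of rank one, and $N(P,\a)=N(P',x)$.
\end{num}
\end{lemma}
\begin{proof}
In (a) the slice maps onto $\Lambda$, so we may assume that $a=\hat\a$ and $b=\hat\b$, where $\b=g\a$ is in the slice. In an orthonormal basis beginning with $x$, write $\a=(u,v)$ and $\b=(u,v')$. Then
\[
1-|\pair{\b,\a}|^2=|\det(\a,\b)|^2=|u|^2|v-v'|^2=t\,\norm{\a-\b}^2 .
\]
Together with \eqref{eq:sphere}, this gives
\[
\frac{1-a\cdot b}{1+h}=\norm{\a-\b}^2=2-\pair{g\a,\a}-\pair{g^{-1}\a,\a}.
\]
Now (a) follows from Lemma \ref{lem:int}, because $|1-\xi|/(1-\xi)$ is a root of unity.

In cases O and I, every pole is conjugate to its antipode. So the root lines are exactly the lines fixed pointwise by reflections, which gives the first two assertions of (b). The number $N(P,\a)$ counts the double cosets $PgP'$ for which $\pair{g\a,x}=\pair{\a,x}$. This condition is equivalent to $\pair{g^{-1}x,\a}=\pair{x,\a}$, so inversion matches these double cosets with those counted by $N(P',x)$.
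\end{proof}

\subsection{Layers giving one orbit}\label{one}
In the next table, $\hat x$, $a$ and $b$ are to be normalised to unit length, and $\xi=e^{2\pi i/c'}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|}\hline
&(c,c')&h&\hat x&a,\ b&q\\ \hline
\mathrm O&(2,2)&1/2&(1,1,0)&(1,0,1),\ (0,1,1)&2/3\\
\mathrm O&(2,3)&0&(1,1,0)&(1,-1,\pm1)&2/\sqrt3\\
\mathrm I&(2,2)&1/2&(0,0,1)&(\pm\t^{-1},\t,1)&2\t^{-2}/3\\
\mathrm I&(2,2)&\t/2&(0,0,1)&(\pm1,\t^{-1},\t)&2\t^{-1}/\sqrt5\\
\mathrm I&(2,2)&-\t^{-1}/2&(0,0,1)&(\t,\pm1,-\t^{-1})&2\t/\sqrt5\\
\mathrm I&(3,3)&1/3&(1,1,1)&(1,1,-1),\ (\t,-\t^{-1},0)&\sqrt3/2\\
\mathrm I&(2,3)&0&(0,0,1)&(\t,\pm\t^{-1},0)&2\t^{-2}/\sqrt3\\
\mathrm I&(3,2)&\pm1/\sqrt3&\pm(1,1,1)&(0,1,0),\ (\t,1,-\t^{-1})&(3\mp\sqrt3)/2\\
\mathrm I&(2,5)&0&(0,0,1)&(\pm1,\t,0)&2\t^{-3/2}/5^{1/4}\\ \hline
\end{array}
\]
No entry in the last column is an algebraic integer, so $N=1$ in these cases by Lemma \ref{lem:rank2}(a). By Lemma \ref{lem:rank2}(b), the same holds with $c$ and $c'$ interchanged. That lemma also gives $N=1$ for $(c,c')=(4,2)$ and $(4,3)$, since $(2,4)$ and $(3,4)$ do not occur in the list of \ref{layers}.

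Next let $G=G_6$, with $c=c'=2$ and $h=0$. Rescale $\a$ to lie in $Gx$. Since $|G|=48$, this orbit has $24$ vectors on $6$ lines, and those on any one line differ by scalars in $\mu_4$. Let $r\in G$ be a reflection with eigenvalue $\om$. It permutes the three coordinate axes cyclically, so $rx$ and $r^{-1}x$ lie over points of $\Lambda$. Put $z:=\pair{rx,x}$; then $\pair{r^{-1}x,x}=\bar z$. If the slice mapped onto $\Lambda$, we would have $z/\bar z\in\mu_4$. But \eqref{eq:sphere} gives
\[
|z|^2=\tfrac12,\qquad z=1-\tfrac12(1-\om)(1\pm1/\sqrt3).
\]
Thus $\re z=(1\mp\sqrt3)/4$ and $z/\bar z+\bar z/z=\mp\sqrt3$, so $z/\bar z\notin\mu_4$. Hence $N=1$.

\subsection{Layers giving two orbits}\label{two}
In all the cases of \ref{layers} which remain, $c=c'$, the lines $X$, $U$ and $\cx\a$ are conjugate, and $G$ occurs in a row of \eqref{eq:H} with $e=|P|$. Put $\xi:=e^{2\pi i/|P|}$. The remaining heights are the following; since $t=(1+h)/2$, these are exactly the cases of Theorem \ref{thm:main}(d).
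\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}\hline
H&h&|1-\xi|^2t\\ \hline
G_7,\ G_{13}&0&2\\
G_{12}&-1/2&1\\
G_{20}&-1/3&1\\
G_{22}&0,\ -1/2,\ \t^{-1}/2,\ -\t/2&2,\ 1,\ \t^2,\ \t^{-2}\\ \hline
\end{array}
\]

The orbit $Hx$ has $|H|/(|P|\nu)$ vectors on each of its $\nu$ lines. In the five rows of \eqref{eq:H} this number is $12$, $8$, $2$, $6$, $4$, which in each case is the number of roots of unity in $K_H$. The scalars preserving $Hx$ form a group of this order, so $Hx$ is stable under all roots of unity in $K_H$.

Rescale $\a$ to lie in $Hx$. Given $b\in\Lambda$, choose $\b\in Hx$ with $\hat\b=b$, and put
\[
y:=(1-\xi)\pair{\a,x},\qquad y':=(1-\xi)\pair{\b,x}.
\]
These are integers of $K_H$, by Lemma \ref{lem:int} applied to $H$ and its root $x$. Moreover $y\bar y=y'\overline{y'}=|1-\xi|^2t$, which is either a unit or $2$. If it is a unit, so are $y$ and $y'$. If it is $2$, then $K_H$ is $\rat(i,\om)$, $\rat(i,\sqrt2)$ or $\rat(i,\sqrt5)$. Each of these fields has just one prime above $2$, so $y$ and $y'$ generate the same ideal.

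In either case $y/y'$ is a unit of modulus $1$, and hence a root of unity in $K_H$. Therefore $(y/y')\b$ lies in $Hx\subseteq G\a$, and it has the same inner product with $x$ as $\a$ has. This is a member of the slice lying over $b$. So the slice maps onto $\Lambda$, and $N=2$. Every irreducible group has now been treated, and Theorem \ref{thm:main} is proved. \qed

\subsection{Proof of \ref{cor:main}}
By \ref{reductions}, we may assume that $G$ is irreducible. Sections \ref{s5} and \ref{s6} show that the situations (b)--(d) of Theorem \ref{thm:main} do occur for each group named in them, which accounts for (iii). Let $G=G(m,p,n)$ with $m\geq2$ and $n\geq3$. If $1<p<m$, take $|B_0|=1$ and a root with one non-zero entry in $B_0$ and one in $B_1$; then $N\geq p>1$. If $p\in\{1,m\}$, then $\epsilon\leq1$ for every $P$. So $N>1$ for some root if and only if $6\mid m$, $B_0\neq\emptyset$ and some other block has at least two elements. By \ref{blocks}, such a partition is available unless $(p,n)=(m,3)$. \qed

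\end{document}
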